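\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\eqd}{\stackrel{d}{=}}
\begin{document}

\title{Exact convergence rates for products of random probability
matrices of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A product of independent random $D\times D$ probability matrices approaches
a matrix with equal rows at an exponential rate $\lambda$. I compute
$\lambda$ exactly, for every $D$, for a family of ensembles with $D^2-D$
free parameters, namely the Dirichlet ensembles of Chamayou and Letac whose
parameters add up to one. The answer is $\pi$ times the average of a
trigonometric function over an explicit finite Markov chain. When all
elements have the same distribution, $\lambda=\pi/2$ for $D=2$,
$\lambda=\frac{2\pi}{9}(3\cos\frac{\pi}{18}-\sqrt3)$ for $D=3$, and
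$D\lambda\to2.024\ldots$ as $D\to\infty$. For uniformly distributed
$3\times3$ matrices I find an identity in distribution which holds for any
number of factors. It shows that the moment of order $s>-1$ of the distance
between the rows changes at the rate $192/[(s+2)(s+4)^2(s+6)]$ per factor.
\end{abstract}
\maketitle

\noindent{\bf Key words:} random probability matrix, product, Lyapunov
exponent, Dirichlet distribution

\medskip

Products of random matrices describe waves in disordered media, the
stability of chaotic motion, and Markov chains in fluctuating environments.
The existence of their Lyapunov exponents has long been settled\cite{fk},
but the values are rarely known. Most solved examples are either special
$2\times2$ models\cite{ctt} or Gaussian and stable ensembles, whose symmetry
makes the direction of the multiplied vector easy to follow\cite{iso}.
Probability matrices with independent rows have no such symmetry.

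Two things can be asked about a product of probability matrices: what its
limit is, and how fast the limit is reached. Wang\cite{wang} showed that the
rows of the product approach each other at an exponential rate $\lambda$.
For $2\times2$ matrices with uniform elements he obtained $\lambda=3/2$ and
a parabolic limit distribution (see also Ref.~\onlinecite{va}), and for
larger matrices he estimated the rate numerically. The first question now
has an exact answer in every dimension. Chamayou and Letac\cite{cl} found
the limit for a large class of matrices with Dirichlet rows, and
McKinlay\cite{mck} characterized all ensembles with a Dirichlet limit.

Much less is known about the second question. For Dirichlet matrices the
mean-square rate is explicit\cite{fp}, but it differs from $\lambda$, which
has been studied by simulation\cite{in}. The exponent $\lambda$ and the
associated variance enter the mixing theory of cut-and-paste
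chains\cite{crane,profile}, where they are defined as limits. The closest
exact work is that of Mannion\cite{mannion} and Volkov\cite{volkov} on
nested random triangles, which correspond to particular $3\times3$
ensembles. To my knowledge, $\lambda$ has not been found for any Dirichlet
ensemble of positive matrices of order $D\ge4$.

In this work I obtain $\lambda$ for a family of such ensembles of every
order, and I determine the fluctuations and moments for the uniform
$3\times3$ ensemble. A probability matrix $T$ of order $D\ge2$ has
nonnegative elements $T(ij)$ and unit row sums. Let $T_1,T_2,\ldots$ be
independent copies of $T$. The left product $A(n)=T_n\cdots T_1$ and the
right product $B(n)=T_1\cdots T_n$ have the same distribution. I measure the
distance between the rows of a probability matrix $M$ by
\begin{equation}
\delta(M)=\max\Big\{|wM|:\ \sum_jw_j=0,\ |w|=1\Big\},
\end{equation}
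where $w$ is a row vector and $|\cdot|$ is the Euclidean norm. Up to factors
depending only on $D$, this is the largest difference between two elements
of one column. It is an operator norm on an invariant subspace, and
$\delta(T)$ is bounded. By the Furstenberg--Kesten theorem\cite{fk}, the
limit
\begin{equation}
\lambda=-\lim_{n\to\infty}\frac1n\av{\ln\delta(A(n))}
\end{equation}
exists, and both $n^{-1}\ln\delta(A(n))$ and $n^{-1}\ln\delta(B(n))$ tend to
$-\lambda$ with probability one. Here $\av{\cdots}$ is the ensemble average.

In the ensembles of Chamayou and Letac the rows of $T$ are independent, and
row $i$ has density proportional to $\prod_jT(ij)^{\alpha_{ij}-1}$ on the
simplex. The parameters $\alpha_{ij}>0$ satisfy
\begin{equation}
\label{balance}
\sum_j\alpha_{ij}=\sum_j\alpha_{ji}\equiv h_i,\qquad i=1,\ldots,D .
\end{equation}
For a subset $S$ of $I=\{1,\ldots,D\}$, with complement $S^c$, put
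\[
\alpha_i(S)=\sum_{j\in S}\alpha_{ij},\qquad h(S)=\sum_{j\in S}h_j,\qquad
u(S)=\sin\pi h(S),
\]
and let $H=h(I)$ be the sum of all parameters. When every $h_i<1$, define
\begin{equation}
\label{Q}
p_i(S)=\frac{\sin\pi\alpha_i(S)}{\sin\pi h_i},\qquad
Q(S,S')=\prod_{i\in S'}p_i(S)\prod_{i\notin S'}p_i(S^c).
\end{equation}
I call $S$ proper if it is neither $\emptyset$ nor $I$. The first and main
result is the following.

\medskip
{\bf Proposition 1:} Let $D\ge2$ be arbitrary, and suppose that
(\ref{balance}) holds with $H=1$. Then
\begin{equation}
\label{P}
P(S,S')=Q(S,S')\,\frac{u(S')}{u(S)}
\end{equation}
is a probability matrix with positive elements on the proper subsets of $I$.
If $m$ is its stationary distribution, then
\begin{equation}
\label{main}
\lambda=\pi\sum_{S\ \mathrm{proper}}\frac{m(S)}{\sin\pi h(S)}
\prod_{i=1}^D\frac{\sin\pi\alpha_i(S)}{\sin\pi h_i}.
\end{equation}
Moreover, $\av{\ln\delta(A(n))}=-\lambda n+O(1)$.
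\medskip

It is useful to test the formula at $D=2$ before proving it. Condition
(\ref{balance}) says that $\alpha_{12}=\alpha_{21}\equiv\beta$. Since
$P(S^c,S'^c)=P(S,S')$, each of the two proper subsets has weight $1/2$, and
(\ref{main}) becomes
\begin{equation}
\label{D2}
\lambda=\frac{\pi\sin2\pi\beta}{2\sin^2\pi h_1}.
\end{equation}
For $D=2$ one also has directly $\lambda=-\av{\ln|T(11)-T(21)|}$. If all
parameters equal $\alpha$, differentiation of Selberg's integral gives
$\lambda=\frac32\psi(2\alpha)-\psi(\alpha)-\frac12\psi(1)$, where $\psi$ is
the digamma function. At $\alpha=1$ this is Wang's $3/2$. At $\alpha=1/4$,
where $H=1$, it is $\pi/2$, in agreement with (\ref{D2}).

For $D>2$ the contraction in one step depends on the direction of the vector
that is multiplied. The plan of the proof is to construct a measure of the
size of a vector whose logarithm has the same mean decrease in every
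direction. For a nonconstant column vector $x$ and a real number $t$, put
\[
r(x)=\max_jx_j-\min_jx_j,\qquad
\omega_x(t)=\prod_j|x_j-t|^{-h_j},\qquad S_x(t)=\{j:x_j>t\}.
\]
Note that $r(Tx)\le r(x)$, and that $Tx$ is nonconstant with probability
one.

The first step needs only (\ref{balance}) and $h_i<1$. I claim that for
every function $c$ on the subsets of $I$, and every $t$ different from all
$x_j$,
\begin{equation}
\label{key}
\av{\omega_{Tx}(t)\,c(S_{Tx}(t))}=\omega_x(t)\,(Qc)(S_x(t)).
\end{equation}
Start from the classical Markov--Krein formula\cite{cr},
\begin{equation}
\label{MK}
\Big\langle\Big(\sum_jT(ij)z_j\Big)^{-h_i}\Big\rangle
=\prod_jz_j^{-\alpha_{ij}},\qquad \mathrm{Re}\,z_j>0 .
\end{equation}
It is obtained by integrating
$\prod_j\gamma_j^{\alpha_{ij}-1}e^{-z_j\gamma_j}$ over $\gamma_j>0$, once
directly and once with $\sum_j\gamma_j$ as a radial variable. Write $y=Tx$
and $S=S_x(t)$, and take $z_j=\epsilon+\ii(x_j-t)$. The real part of
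$[\epsilon+\ii(y_i-t)]^{-h_i}$ is at least $\cos(\pi h_i/2)$ times its
modulus. Hence $\av{|y_i-t|^{-h_i}}$ is finite, by monotone convergence as
$\epsilon\downarrow0$. Let $E_+$ and $E_-$ be the contributions to this
average from $y_i>t$ and $y_i<t$. Dominated convergence in (\ref{MK}),
followed by complex conjugation and multiplication by $e^{\ii\pi h_i/2}$,
gives
\[
E_+e^{\ii\pi h_i}+E_-=e^{\ii\pi\alpha_i(S)}\prod_j|x_j-t|^{-\alpha_{ij}}.
\]
Compare this with the trigonometric identity
\begin{equation}
\label{trig}
p_i(S)e^{\ii\pi h_i}+p_i(S^c)=e^{\ii\pi\alpha_i(S)}.
\end{equation}
As $e^{\ii\pi h_i}$ is not real, $E_+$ and $E_-$ equal
$\prod_j|x_j-t|^{-\alpha_{ij}}$ times $p_i(S)$ and $p_i(S^c)$, respectively.
The $y_i$ are independent, so these results can be multiplied over $i$. By
(\ref{balance}) the powers of $|x_j-t|$ combine to $\omega_x(t)$, which
proves (\ref{key}).

The product of (\ref{trig}) over $i$ reads
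$\sum_{S'}Q(S,S')e^{\ii\pi h(S')}=e^{\ii\pi h(S)}$, and its imaginary part
is $Qu=u$. Now let $H=1$. Then $u$ vanishes at $\emptyset$ and $I$ and is
positive elsewhere. Therefore $P$ is a probability matrix, and its elements
are positive by (\ref{Q}). Put $b(S)=Q(S,I)=\prod_ip_i(S)$ and
$\kappa=\sum_Sm(S)b(S)/u(S)$, so that (\ref{main}) asserts
$\lambda=\pi\kappa$. The function $b/u-\kappa$ has zero mean under $m$, so
the finite linear system $(1-P)\phi=b/u-\kappa$ has a solution. Set
$c=u\phi$ on proper subsets, $c(\emptyset)=0$ and $c(I)=1$. Then
\begin{equation}
\label{jordan}
Qc-c=\kappa u
\end{equation}
on all subsets. On proper subsets this follows from $Qc=uP\phi+b$. At
$\emptyset$ and $I$ both sides vanish, because $Q(\emptyset,\cdot)$ and
$Q(I,\cdot)$ are unit masses at $\emptyset$ and $I$.

With this $c$, define
\begin{equation}
\label{g}
g(x)=\lim_{R\to\infty}\Big[\int_{-R}^{\infty}\omega_x(t)\,c(S_x(t))\,dt
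-\ln R\Big].
\end{equation}
The integrand vanishes for $t>\max_j x_j$ and equals $|t|^{-1}+O(t^{-2})$ as
$t\to-\infty$. A change of variable shows that $g$ is unchanged when a
constant is added to all $x_j$, and that $g(ax)=g(x)-\ln a$ for $a>0$.

To bound $g$, let $\min_jx_j=0$ and $\max_jx_j=1$, and write
$h_*=\min_jh_j$. If $|t|\le1$, some $x_j$ is at distance at least $1/2$ from
$t$, and the nearest one is at distance at most $1$. Thus
\begin{equation}
\label{bound}
\omega_x(t)\le2\sum_j|x_j-t|^{-(H-h_*)},\qquad |t|\le1,
\end{equation}
and the integral of the right side is bounded uniformly in $x$. For $t<-1$
we have $(|t|+1)^{-1}\le\omega_x(t)\le|t|^{-1}$. It follows that $g$ is well
defined and that
\begin{equation}
\label{gr}
|g(x)+\ln r(x)|\le C
\end{equation}
for all nonconstant $x$, with $C$ depending only on the parameters.

One more integral is needed. The function $\Phi_x(z)=\prod_j(z-x_j)^{-h_j}$
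is analytic in the upper half-plane, has integrable singularities on the
real axis, and behaves as $1/z$ at infinity. Closing the contour by a
semicircle gives $\int_{-R}^R\Phi_x\,dt\to-\ii\pi$. On the real axis
$\mathrm{Im}\,\Phi_x(t)=-\omega_x(t)u(S_x(t))$, and so
\begin{equation}
\label{pi}
\int\omega_x(t)\,u(S_x(t))\,dt=\pi .
\end{equation}
Combining (\ref{key}), (\ref{jordan}) and (\ref{pi}), we arrive at
\begin{equation}
\label{drift}
\av{g(Tx)}-g(x)=\int\omega_x(t)\,(Qc-c)(S_x(t))\,dt=\pi\kappa
\end{equation}
for every nonconstant $x$. On a bounded range of $t$, the average and the
integral may be exchanged by (\ref{key}) applied to $|c|$. In the tail the
term $O(t^{-2})$ is uniform, because the components of $Tx$ lie between
$\min_jx_j$ and $\max_jx_j$.

Since $g(A(n)x)\ge-\ln r(x)-C$, equation (\ref{drift}) can be iterated.
Together with (\ref{gr}) it gives
\begin{equation}
\label{iter}
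\big|\av{\ln r(A(n)x)}-\ln r(x)+n\pi\kappa\big|\le2C .
\end{equation}
Finally, take for $x$ a standard Gaussian vector $\xi$ independent of the
matrices. For a fixed $M$, let $w$ attain the maximum in $\delta(M)$. Then
$wM\xi=\delta(M)\xi_0$ with $\xi_0$ a standard Gaussian number, and
\begin{equation}
\label{compare}
D^{-1/2}\,\delta(M)\,|\xi_0|\le r(M\xi)\le\sqrt2\,\delta(M)\,|\xi| .
\end{equation}
The logarithms of $|\xi_0|$, $|\xi|$ and $r(\xi)$ are integrable. Averaging
(\ref{iter}) over $\xi$ therefore gives
$\av{\ln\delta(A(n))}=-n\pi\kappa+O(1)$, and Proposition 1 is proved.

The chain $P$ has a simple meaning. All components of $A(n)x$ tend to one
random number $x_\infty$. By (\ref{MK}), $\Phi_{A(n)x}(z)$ is a bounded
martingale for $\mathrm{Im}\,z>0$, so
$\av{(z-x_\infty)^{-1}}=\Phi_x(z)$. Stieltjes inversion and (\ref{pi}) show
that $x_\infty$ has the density $\omega_x(t)u(S_x(t))/\pi$, which is the
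formula of Cifarelli and Regazzini\cite{cr}. Let $S_n$ be the set of
components of $A(n)x$ that exceed $x_\infty$. Use this density at time $n$,
and then apply (\ref{key}) $n$ times. The probability of a history
$S_0,\ldots,S_n$ comes out as the probability of $S_0$ times
$\prod_kP(S_{k-1},S_k)$. Thus the set of components lying above their
eventual common value is itself a Markov chain, with transition matrix $P$.

Equation (\ref{key}) also gives exact information when $H\ne1$. Suppose that
$H-h_*<1$, which implies $h_i<1$ and $H<2$. Let $\rho$ be the largest
eigenvalue of $Q$ restricted to proper subsets. Let $v$ be its positive
eigenvector, extended by zero to $\emptyset$ and $I$. Then
$F(x)=\int\omega_x(t)v(S_x(t))\,dt$ satisfies $\av{F(Tx)}=\rho F(x)$. The
ratio $F(x)/r(x)^{1-H}$ lies between two positive constants, by scaling, by
(\ref{bound}), and because $\omega_x\ge1$ on $(0,1)$ in the normalization
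used there. Since $1-H>-1$, (\ref{compare}) yields
\begin{equation}
\av{\delta(A(n))^{1-H}}\asymp\rho^{\,n},
\end{equation}
where $\asymp$ means equality up to positive factors bounded above and below
uniformly in $n$.

I turn next to the case in which all elements have the same distribution, as
they do in Ref.~\onlinecite{wang}.

\medskip
{\bf Proposition 2:} Let $\alpha_{ij}=1/D^2$ for all $i,j$, and put
$p_N=\sin(\pi N/D^2)/\sin(\pi/D)$. Let $m(N)$ be the stationary distribution
of the chain on $\{1,\ldots,D-1\}$ with transition probabilities
\[
\binom D{N'}p_N^{N'}p_{D-N}^{D-N'}\,\frac{\sin(\pi N'/D)}{\sin(\pi N/D)} .
\]
Then the exponent is
\begin{equation}
\label{sym}
\lambda_D=\pi\sum_{N=1}^{D-1}\frac{m(N)\,p_N^D}{\sin(\pi N/D)} .
\end{equation}
In particular $\lambda_2=\pi/2$ and
$\lambda_3=\frac{2\pi}9\big(3\cos\frac\pi{18}-\sqrt3\big)$, while
\begin{equation}
\label{largeD}
\lim_{D\to\infty}D\lambda_D=\frac{\pi^2}{2J}=2.024\ldots,\qquad
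J=\int_0^{2\pi}\frac{1-\cos t}{t}\,dt .
\end{equation}
\medskip

To prove this, observe that $p_i(S)$ and $u(S)$ now depend only on $N=|S|$.
Grouping subsets by size turns (\ref{main}) into (\ref{sym}), and turns $Q$
into $Q(N,N')=\binom D{N'}p_N^{N'}p_{D-N}^{D-N'}$. The value $\lambda_2$ was
found above. For $D=3$ symmetry gives $m(1)=m(2)=1/2$, so
$\lambda_3=\frac{8\pi}9(\sin^3\frac\pi9+\sin^3\frac{2\pi}9)$, which is the
stated value.

For the limit, write $\zeta=N/D$, $v=\zeta(1-\zeta)$ and
$\mu(N)=m(N)/\sin\pi\zeta$. Stationarity means that
$\sum_N\mu(N)Q(N,N')=\mu(N')$ for $0<N'<D$. For $N'=D$ the same sum is
$\lambda_D/\pi$, and by symmetry this is also its value for $N'=0$. Hence,
for any function $f$ on $[0,1]$,
\begin{equation}
\label{flux}
\sum_{N=1}^{D-1}\mu(N)\,(Qf-f)(\zeta)=\frac{\lambda_D}{\pi}\,[f(0)+f(1)] .
\end{equation}

Expanding the sines gives
$p_N=\zeta+\pi^2v(1+\zeta)/(6D^2)+O(v/D^4)$. The total mass of $Q(N,\cdot)$
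is therefore
\[
(p_N+p_{D-N})^D=1+\frac{\pi^2v}{2D}+O(v/D^2).
\]
After normalization, $Q(N,\cdot)$ is a binomial distribution with success
probability $\zeta+O(v/D^2)$. Under it, $N'/D-\zeta$ has mean $O(v/D^2)$,
second moment $v/D+O(v/D^3)$ and fourth moment $O(v/D^2)$. By the Schwarz
inequality its absolute third moment is $O(vD^{-3/2})$. For smooth $f$,
Taylor's formula then gives, uniformly in $N$,
\[
(Qf-f)(\zeta)=\frac v{2D}\big[f''(\zeta)+\pi^2f(\zeta)+O(D^{-1/2})\big].
\]
Let $Z_D=\sum_N\mu(N)v$, and let $\nu_D$ be the probability measure with
mass $\mu(N)v/Z_D$ at $\zeta$. Equation (\ref{flux}) becomes
\begin{equation}
\label{weak}
\int(f''+\pi^2f)\,d\nu_D+O(D^{-1/2})
=\frac{2D\lambda_D}{\pi Z_D}\,[f(0)+f(1)] .
\end{equation}

Every smooth function orthogonal to $\sin\pi\zeta$ on $[0,1]$ has the form
$f''+\pi^2f$ with $f(0)=f(1)=0$. By (\ref{weak}) its integral against
$\nu_D$ tends to zero. Hence $\nu_D$ converges weakly to
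$\frac\pi2\sin\pi\zeta\,d\zeta$. The function $(\sin\pi\zeta)/v$ is
continuous on $[0,1]$, and $\sum_Nm(N)=1$, so
\[
\frac1{Z_D}=\int\frac{\sin\pi\zeta}{v}\,d\nu_D\longrightarrow
\frac\pi2\int_0^1\frac{\sin^2\pi\zeta}{\zeta(1-\zeta)}\,d\zeta
=\frac{\pi J}2 .
\]
The choice $f=1$ in (\ref{weak}) gives $D\lambda_D/Z_D\to\pi^3/4$, and
(\ref{largeD}) follows.

In this ensemble the variance of $T(ij)$ gives
$\av{|wT|^2}=\frac{D-1}{D+1}|w|^2$ for every $w$ with zero sum. The
root-mean-square rate is therefore asymptotic to $1/D$. A typical product
converges about twice as fast as the second moment suggests.

The last result concerns the uniform distribution on $3\times3$ probability
matrices, that is, $\alpha_{ij}=1$. This is the direct successor of Wang's
$2\times2$ example. It has $H=9$ and needs a different argument. Below, $K_1$
is the modified Bessel function and $\eqd$ denotes equality in distribution.

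\medskip
{\bf Proposition 3:} Let $D=3$, and let the rows of $T$ be independent and
uniform on the simplex. Let $W$ be a random row vector on the plane
$w_1+w_2+w_3=0$ with density proportional to $\prod_j|w_j|K_1(|w_j|)$. Let
$V_1,V_2,\ldots$ be copies of
\[
V=U_1^{1/2}\,U_2^{1/4}\,U_3^{1/4}\,U_4^{1/6},
\]
where the $U_k$ are independent and uniform on $[0,1]$. Take $W$, the $V_k$
and the $T_k$ independent. Then, for every $n$,
\begin{equation}
\label{law}
WA(n)\eqd WB(n)\eqd V_1V_2\cdots V_n\,W .
\end{equation}
Consequently, for every $s>-1$,
\begin{equation}
\label{moments}
\av{\delta(A(n))^s}\asymp\left[\frac{192}{(s+2)(s+4)^2(s+6)}\right]^n .
\end{equation}
Furthermore, $\ln\delta(A(n))$ is asymptotically Gaussian, with mean
$-\frac76n+O(1)$ and variance $\frac{29}{72}n+O(\sqrt n)$.
\medskip

This ensemble is Mannion's chain of triangles\cite{mannion}. He found the
invariant distribution of the limiting collinear shape and developed
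formulas for the top Lyapunov exponent. I therefore claim no novelty for the
stationary direction or for the mean rate $7/6$. The new statement is
(\ref{law}), with the moments and the variance that follow from it.

To prove it, recall that $2|w|K_1(|w|)$ is the Fourier transform of
$(1+x^2)^{-3/2}$. The characteristic function of $W$ is therefore
\begin{equation}
G(x)=\av{e^{\ii Wx}}
=\mathrm{const}\int\prod_{j=1}^3\big[1+(x_j-t)^2\big]^{-3/2}dt .
\end{equation}
It suffices to show that
\begin{equation}
\label{goal}
\av{G(Tx)}=\av{G(Vx)} ,
\end{equation}
for this says that $WT\eqd VW$, and (\ref{law}) follows by induction. As in
the argument of Wang and Derrida for $D=2$\cite{wang}, I convert an integral
relation into a differential equation by means of second derivatives.

Let the $x_k$ be distinct. The components of $y=Tx$ are independent, and the
Hermite--Genocchi formula\cite{deboor} states that
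\[
\av{f''(y_i)}=2\sum_{k=1}^3\frac{f(x_k)}{\prod_{l\ne k}(x_k-x_l)}
\]
for smooth $f$. Put $L=\partial_{x_1}^2\partial_{x_2}^2\partial_{x_3}^2$ and
$\Delta=\prod_{i<j}(x_i-x_j)$. Apply the formula in each variable to
$\Delta^2\Psi$, where $\Psi$ is smooth and symmetric. Only the six terms
with three different nodes survive, and each has denominator $-\Delta^2$.
Thus
\begin{equation}
\label{inverse}
\av{[L(\Delta^2\Psi)](Tx)}=-48\,\Psi(x),
\end{equation}
and by continuity this holds for all $x$.

For real $t$ and $\eta>0$, choose
\[
\Psi=(q_1q_2q_3)^{3/2},\qquad q_j=\frac{\eta}{(x_j-t)^2+\eta^2},
\]
and let ${\cal L}=\eta^2(\partial_t^2+\partial_\eta^2)+\frac14$. The heart
of the proof is the identity
\begin{equation}
\label{identity}
-4L(\Delta^2\Psi)={\cal L}({\cal L}-4)\Psi ,
\end{equation}
which trades derivatives in $x$ for derivatives in the parameters $t$ and
$\eta$. To check it, set $x_j-t=\eta\tan\vartheta_j$ and
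\[
\sigma_{ij}=\sin^2(\vartheta_i-\vartheta_j)=(x_i-x_j)^2q_iq_j .
\]
Let $e_1$ and $e_2$ be the first two elementary symmetric functions of
$\sigma_{12},\sigma_{13},\sigma_{23}$.

Consider first the left side of (\ref{identity}). Direct differentiation
gives
$\partial_{x_j}^2[q_j^{-1/2}f(\vartheta_j)]=q_j^{3/2}(f''+f)$. Since
$\Delta^2\Psi=\sigma_{12}\sigma_{13}\sigma_{23}(q_1q_2q_3)^{-1/2}$, we get
\[
L(\Delta^2\Psi)=\Psi\prod_j(1+\partial_{\vartheta_j}^2)\,
(\sigma_{12}\sigma_{13}\sigma_{23}).
\]
Expansion in cosines gives
$32\sigma_{12}\sigma_{13}\sigma_{23}=3-2M_1+2M_2-M_3$, where
\begin{align*}
M_1&=\sum_{i<j}\cos2(\vartheta_i-\vartheta_j)=3-2e_1,\\
M_2&=\sum_{i}\cos(4\vartheta_i-2\vartheta_j-2\vartheta_k)=3-6e_1+8e_2,\\
M_3&=\sum_{i<j}\cos4(\vartheta_i-\vartheta_j)=3-8e_1+8e_1^2-16e_2 .
\end{align*}
In $M_2$, $j$ and $k$ are the two indices other than $i$. The operator
$\prod_j(1+\partial_{\vartheta_j}^2)$ multiplies $M_1$, $M_2$, $M_3$ by $9$,
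$-135$, $225$. Therefore
\begin{align}
-4L(\Delta^2\Psi)&=-\tfrac18(3-18M_1-270M_2-225M_3)\Psi\nonumber\\
&=(192-432e_1+225e_1^2-180e_2)\Psi .
\label{lhs}
\end{align}

For the right side, take gradients in the variables $(t,\eta)$. One finds
$\eta\nabla\ln q_j=(\sin2\vartheta_j,-\cos2\vartheta_j)$ and
$\eta^2\nabla^2\ln q_j=-1$. For arbitrary exponents $a_j$ this gives
\[
{\cal L}\prod_jq_j^{a_j}=\Big[\Big(\sum_ja_j-\frac12\Big)^2
-4\sum_{i<j}a_ia_j\sigma_{ij}\Big]\prod_jq_j^{a_j}.
\]
The exponents $(\frac32,\frac32,\frac32)$ give
${\cal L}\Psi=(16-9e_1)\Psi$. The exponents $(\frac52,\frac52,\frac32)$ give
\[
{\cal L}(\sigma_{12}\Psi)
=(36-25\sigma_{12}-15\sigma_{13}-15\sigma_{23})\,\sigma_{12}\Psi ,
\]
and summing over pairs yields
${\cal L}(e_1\Psi)=(36e_1-25e_1^2+20e_2)\Psi$. Hence
${\cal L}({\cal L}-4)\Psi=12{\cal L}\Psi-9{\cal L}(e_1\Psi)$ coincides with
(\ref{lhs}), and (\ref{identity}) is established.

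Equations (\ref{inverse}) and (\ref{identity}) give
${\cal L}({\cal L}-4)\av{\Psi(Tx)}=192\,\Psi(x)$. Integrate this over $t$.
The function $\Psi$ and its derivatives are $O(|t|^{-9})$, uniformly for
bounded $x$ and for $\eta$ in compact subsets of $(0,\infty)$. So integrals,
averages and derivatives may be exchanged, and the terms containing
$\partial_t$ drop out. On functions of $\eta$ alone,
${\cal L}=(\theta-\frac12)^2$ with $\theta=\eta\,d/d\eta$. Also
$\int\Psi\,dt=\mathrm{const}\;\eta^{-7/2}G(x/\eta)$. The bounded function
$k(\eta)=\av{G(Tx/\eta)}$ therefore satisfies
\begin{equation}
\label{ode}
(2-\theta)(4-\theta)^2(6-\theta)\,k(\eta)=192\,G(x/\eta).
\end{equation}

For bounded continuous $f$, $a>0$ and $U$ uniform on $[0,1]$, the function
\[
f_a(\eta)=\av{f(\eta U^{-1/a})}
=a\eta^a\int_\eta^\infty f(\tau)\,\tau^{-a-1}d\tau
\]
obeys $(a-\theta)f_a=af$. Using this with $a=2,4,4,6$ shows that
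$\av{G(Vx/\eta)}$ is also a bounded solution of (\ref{ode}). The homogeneous
solutions are spanned by $\eta^2$, $\eta^4$, $\eta^4\ln\eta$ and $\eta^6$,
and no nonzero combination of these is bounded. The two solutions thus
coincide, and $\eta=1$ gives (\ref{goal}).

It remains to pass from $W$ to $\delta$. For a fixed $M$, let $e$ be a unit
vector with zero sum such that $|eM|=\delta(M)$. The singular value
decomposition gives
\[
\delta(M)\,|W\cdot e|\le|WM|\le\delta(M)\,|W| .
\]
The density of $W$ is bounded and decays exponentially, so the density of
$W\cdot e$ is bounded uniformly in $e$. Hence
$\av{|WA(n)|^s}\asymp\av{\delta(A(n))^s}$ for $s>-1$. By (\ref{law}) the
left side equals $\av{V^s}^n\av{|W|^s}$, and $\av{U^{s/a}}=a/(a+s)$ gives
(\ref{moments}).

The same inequalities show that $\ln|WA(n)|-\ln\delta(A(n))$ is bounded in
mean square. By (\ref{law}), $\ln|WA(n)|$ is distributed as
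$\ln|W|+\sum_{k\le n}\ln V_k$. Each $-\ln V_k$ has mean
$\frac12+\frac14+\frac14+\frac16=\frac76$ and variance
$\frac14+\frac1{16}+\frac1{16}+\frac1{36}=\frac{29}{72}$. The ordinary
central limit theorem completes the proof of Proposition 3.

As a check, each $T(ij)$ has variance $1/18$, so $\av{|wT|^2}=|w|^2/6$ for
every $w$ with zero sum. Formula (\ref{moments}) at $s=2$ gives the same
factor, $192/(4\cdot36\cdot8)=1/6$.

To summarize, the rate at which a product of Chamayou--Letac matrices
approaches a matrix with equal rows is given in every dimension by the
finite formula (\ref{main}), provided that the parameters add up to one. For
identically distributed elements this rate behaves as $2.024/D$ at large
$D$. The growth with $D$ seen in the simulations of Ref.~\onlinecite{wang}
is thus a property of the ensemble used there, and does not follow from the
number of states alone. For uniform $3\times3$ matrices, the noncommuting
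product acts on a suitable random vector, in distribution, as a product of
independent numbers. The arguments given here do not determine $\lambda$ for
general $H$, for uniform matrices of order $D\ge4$, or for the normalized
uniform elements simulated in Ref.~\onlinecite{wang}.

\end{document}
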